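\documentclass{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{problem}{Problem}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\wh}{\widehat}
\newcommand{\ert}{\rtimes_{\eta}}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Comm}{Comm}
\DeclareMathOperator{\Dbl}{Dbl}

\begin{document}

\title{Voltage operations that preserve polytopality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hubard, Moch\'an and Montero asked for necessary and sufficient conditions for a voltage operation to take abstract polytopes to polytopes, and hypertopes to hypertopes. For finite operators we give such a condition, and an algorithm that checks it, for hypertopes of every rank and for polytopes of rank at most $5$. For polytopes of rank at least $7$ we prove that no algorithm exists, even for operations that preserve connectivity, and even if only finite polytopes are considered. From rank $6$ on, there are operations that take every finite polytope to a polytope but fail on the universal polytope. Our main tool is a method for completing partial polytopes, which also determines exactly which of them can be completed. Decidability in rank $6$ is left open.
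\end{abstract}

\maketitle

\section{Introduction}

The pyramid and the prism over an abstract polytope are always polytopes. Other familiar constructions are less reliable: the Petrial of a polyhedron need not be a polyhedron, and the mix of two polytopes need not be a polytope. Hubard, Moch\'an and Montero \cite{HMM} showed that all of these are \emph{voltage operations}. Such an operation is given by an edge-colored graph $\cY$ whose darts carry elements of the universal string Coxeter group, and it turns the flag graph of a polytope $P$ into a new edge-colored graph $P\ert\cY$.

Which voltage operations are really operations on polytopes? Problem~4 of \cite{HMM} asks for necessary and sufficient conditions on $(\cY,\eta)$ for all components of $P\ert\cY$ to be polytopes, for every polytope $P$. Problem~5 asks the same for hypertopes.

For a single input the situation is well understood. Garza-Vargas and Hubard \cite{GH} characterize flag graphs of polytopes by a path intersection property. Hubard and Moch\'an \cite{HM} express this property in terms of voltage groups, and Cunningham and Hubard \cite{CH} give criteria for a mix to be polytopal. Results about all inputs are known for particular families of operations. For instance, Brinkmann and Van den Camp \cite{BV} prove that local symmetry-preserving operations preserve polyhedrality of maps. For an arbitrary operation, the difficulty is to know which configurations of paths occur in some polytope.

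In this paper we treat finite operators. We solve Problem~5 in every rank, and Problem~4 for inputs of rank at most $5$. An operation fails on some polytope or hypertope exactly when there is an obstruction carried by a partial polytope of bounded size, and the existence of such an obstruction is decidable (Theorem~\ref{thm:main}). For inputs of rank at least $7$ we show that Problem~4 has no effective solution (Theorem~\ref{thm:undec}). We do not settle rank $6$, but we show that there it is no longer enough to test finite polytopes. For a class of operators containing the Wythoffian constructions, pyramids and prisms, we obtain a finite test in all ranks (Theorem~\ref{thm:parabolic}).

Several of the ideas have antecedents. The free extension of Section~\ref{sec:partial} is in the tradition of free constructions of incidence geometries (see \cite{Str}). The doubling in Lemma~\ref{lem:double} is a form of the reflection trick, and is close to the use of Boolean voltage groups in \cite{HM}. The saturation of automata in Section~\ref{sec:algorithm} goes back to Benois \cite{Ben}, and the source of undecidability is Mihailova's fiber product \cite{Mih}.

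Section~\ref{sec:prelim} restates the problem as the solvability of certain systems of conditions, which we call patterns. In Section~\ref{sec:partial} we complete partial polytopes. In Section~\ref{sec:local} we prove that a pattern can be solved in a polytope once it can be solved in a premaniplex that looks like a polytope near the solution. Section~\ref{sec:algorithm} contains the algorithm and Section~\ref{sec:undec} the negative results.

\section{Preliminaries}\label{sec:prelim}

\subsection{The universal groups}

Let $n\geq2$ and let $S=\{0,\dots,n-1\}$ be the set of \emph{colors}. The group $W^n$ is generated by involutions $r_i$, $i\in S$, with no further relations. The group $\cC^n$ is its quotient in which $r_i$ and $r_j$ commute when $|i-j|\geq2$. The letter $G$ denotes either $W^n$ (the \emph{free case}) or $\cC^n$ (the \emph{string case}). A set with a left action of $G$ is a precomplex or a premaniplex, respectively.

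Two colors are \emph{linked} if their generators do not commute. Connectedness and components of a set $K\subseteq S$ refer to this relation, and $\partial K$ is the set of colors outside $K$ that are linked to a color in $K$. We put $G_K=\langle r_i:i\in K\rangle$; the conjugates of these subgroups are \emph{parabolic}. A word is \emph{reduced} if any two occurrences of a color are separated by a color linked to it. Reduced words for the same element differ only by commutations, and every element of finite order is conjugate to a product of distinct commuting generators.

Let $K$ be connected with $|K|\geq2$. We call $u\in G_K$ \emph{full} if it is given by a word that contains every color of $K$ and has all its powers reduced. Two elements of infinite order are \emph{commensurable} if they have a common non-trivial power. Let $\Comm(u)$ be the group of those $g\in G_K$ for which $gug^{-1}$ is commensurable with $u$. A subgroup $A$ is \emph{standard} if, for some $I\subseteq S$, we have $A\leq G_I$ and $A$ contains an element $\prod_K u_K$, where $K$ runs over the components of $I$ with $|K|\geq 2$ and each $u_K\in G_K$ is full.

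\begin{lemma}\label{lem:groups}
\textup{(a)} If $u\in G_K$ is full, then $\Comm(u)$ is virtually cyclic, and every element of $G_K$ commensurable with $u$ is conjugate in $G_K$ to a full element.

\textup{(b)} Given a finitely generated $A\leq G$, one can find $h\in G$ such that $h^{-1}Ah$ is standard.
\end{lemma}

\begin{proof}
By considering a shortest conjugate, one sees that an element of $G_K$ is conjugate to a full element if and only if it lies in no proper parabolic subgroup of $G_K$. Non-trivial powers of $u$ are full, so the second claim in (a) follows. If $gu^pg^{-1}=u^q$, then $|p|=|q|$, by comparing lengths of large powers. The centralizer of a full element in $G_K$ is cyclic \cite{Bar}. Hence all $u^p$ with $p\neq0$ have the same cyclic centralizer, and it has index at most $2$ in $\Comm(u)$.

For (b), conjugate so that the smallest parabolic subgroup containing $A$ is some $G_I$. By a theorem of Caprace and Marquis \cite{CM}, there is $a\in A$ such that the smallest parabolic subgroup containing $a$ has finite index in $G_I$. After a conjugation in $G_I$, the coordinates of $a$ in the infinite factors $G_K$ are therefore full, and $a^2$ has the required form. A suitable $h$ can be found by enumeration.
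\end{proof}

If $G$ is $W^n$ or $\cC^5$, then it is a free product of groups $V_j$ amalgamated over one finite group $D$. For $W^n$ the $V_j$ have order $2$ and $D=1$. For $\cC^5$,
\begin{equation}\label{eq:amalgam}
V_1=\langle r_0,r_1\rangle\times\langle r_3,r_4\rangle,\qquad
V_2=\langle r_0,r_2,r_4\rangle,\qquad D=\langle r_0,r_4\rangle .
\end{equation}
We need two facts about these groups.
\begin{itemize}
\item[(F1)] Every finite product of cosets of finitely generated subgroups is closed in the profinite topology.
\item[(F2)] Membership in rational subsets is decidable.
\end{itemize}
Property (F1) holds for free groups \cite{RZ} and finitely generated abelian groups. It is preserved by free products \cite{Cou} and by finite extensions, and our groups are virtually free products of free abelian groups. Property (F2) holds for virtually abelian groups and is preserved by amalgamation over finite groups \cite{KSS}.

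\subsection{Polytopes and hypertopes}

A \emph{system} is a set of \emph{elements}, each with a type in $S$, together with a symmetric \emph{incidence} relation between elements of linked types. Subsystems are always induced. A \emph{$K$-flag} is a family $(x_i)_{i\in K}$, with $x_i$ of type $i$, in which elements of linked types are incident. A \emph{chamber} is an $S$-flag, and $\Ch(Z)$ is the set of chambers of a system $Z$. In the string case one should think of a Hasse diagram without its improper faces; chambers are then what are usually called flags.

A \emph{step of color $i$} passes from a chamber to a \emph{neighbor} that differs from it exactly in type $i$. A \emph{gallery} is a sequence of consecutive steps, and a \emph{$K$-gallery} uses only colors in $K$. Two chambers are \emph{well joined} if they are joined by a gallery that uses only colors in which they differ. The \emph{$i$-panel} of a chamber $x$ is the color $i$ together with the elements $x_j$ for $j$ linked to $i$. Its \emph{members} are the elements of type $i$ incident with all these $x_j$. A panel with only one member is \emph{open}.

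A non-empty system is a \emph{partial $G$-tope} if every $K$-flag with $K$ connected extends to a chamber and every panel has at most two members. It is \emph{thin} if, in addition, no panel is open. In that case $G$ acts on the chambers, with $r_i$ taking the step of color $i$, and no non-trivial element of finite order fixes a chamber. A \emph{$G$-tope} is a thin partial $G$-tope in which any two chambers are well joined. The $\cC^n$-topes are the abstract $n$-polytopes \cite{MS}, and the $W^n$-topes are the hypertopes of rank $n$ \cite[Proposition~2.1]{FLW}. We identify a $G$-tope with its $G$-set of chambers.

\begin{lemma}\label{lem:criterion}
A transitive $G$-set is a $G$-tope if and only if the following hold for all points $x$, colors $i$ and sets of colors $I,J,K$:
\begin{itemize}
\item[(T1)] $r_ix\neq x$;
\item[(T2)] $G_Ix\cap G_Jx=G_{I\cap J}x$;
\item[(T3)] in the free case, $G_Ix\cap G_KG_Jx\subseteq G_{I\cap K}G_{I\cap J}x$.
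\end{itemize}
In the string case it suffices to check \textup{(T2)} for $I=[0,l]$ and $J=[k,n-1]$.
\end{lemma}

\begin{proof}
The string case is \cite[Theorem~5.3]{GH}; see also \cite[Section~2]{HM}. In the free case call the orbits of the groups $G_I$ \emph{residues}. Given (T2), condition (T3) says that three pairwise intersecting residues have a common point. This holds in a hypertope, because pairwise incident elements lie in a chamber.

Conversely, (T2) and (T3) imply by induction that any finite family of pairwise intersecting residues meets in a residue. Take the $G_{S\setminus\{i\}}$-orbits as the elements of type $i$, incident when they meet. Then every flag extends to a chamber, and the chambers correspond to the points. By (T1) and (T2) we obtain a hypertope.
\end{proof}

\subsection{Voltage operations and patterns}

An \emph{$(n,m)$-voltage operator} $(\cY,\eta)$ consists of a $\cC^m$-set $\cY$, viewed as an edge-colored graph, and an element $\eta({}^iy)\in\cC^n$ for each vertex $y$ and color $i$, such that
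\[
r_i(x,y)=\bigl(\eta({}^iy)x,\;r_iy\bigr)
\]
defines an action of $\cC^m$ on $X\times\cY$ for every $\cC^n$-set $X$. The resulting premaniplex is $X\ert\cY$. In the free case we replace $\cC^m$ and $\cC^n$ by $W^m$ and $W^n$. The operator is \emph{finite} if $\cY$ is finite. It \emph{preserves polytopality} if all components of $P\ert\cY$ are polytopes for every polytope $P$; in the free case, read ``hypertope'' for ``polytope''.

Let $\eta_I(y,y')$ be the set of voltages of the paths from $y$ to $y'$ with colors in $I$. For a finite operator this set is empty or a computable coset of the finitely generated group $\eta_I(y,y)$. The points $(x,y)$ and $(x',y')$ are joined by a path with colors in $I$ if and only if $x'\in\eta_I(y,y')x$.

A \emph{pattern} is a finite set of variables with finitely many conditions of the forms
\[
x'\in gAx\quad(\text{\emph{positive}}),\qquad\qquad
x'\notin g_1A_1\cdots g_kA_kx\quad(\text{\emph{negative}}),
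\]
where $x,x'$ are variables, $g,g_j\in G$, and $A,A_j$ are finitely generated subgroups. A \emph{solution} in a $G$-set assigns points to the variables so that all conditions hold.

\begin{lemma}\label{lem:patterns}
From a finite operator one can compute finitely many patterns, its \emph{failure patterns}, with the following property. For every $G$-set $X$, some component of $X\ert\cY$ is not a polytope (respectively, hypertope) if and only if one of these patterns has a solution in $X$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:criterion}, and list the possible colors and $\cY$-coordinates. A failure of (T1) reads $x=\eta({}^iy)x$, where $r_iy=y$. A failure of (T2) reads
\[
x'\in\eta_I(y,y')x,\qquad x'\in\eta_J(y,y')x,\qquad x'\notin\eta_{I\cap J}(y,y')x.
\]
A failure of (T3) reads $x'\in\eta_I(y,y')x$, $x''\in\eta_J(y,y'')x$, $x'\in\eta_K(y'',y')x''$, together with $x'\notin\eta_{I\cap K}(z,y')\eta_{I\cap J}(y,z)x$ for all $z\in\cY$. If an empty set occurs in a positive condition we discard the pattern, and if it occurs in a negative one we discard that condition.
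\end{proof}

\section{Completing partial polytopes}\label{sec:partial}

In this section $n$ is arbitrary and $Z$ is a finite partial $G$-tope.

\subsection{The free extension}

Consider an open $i$-panel with member $v_0$. A \emph{birth} adds a new element $v$ of type $i$, incident exactly with the elements that define the panel. These are the \emph{parents} of $v$; the words child, ancestor and descendant have the corresponding meanings. A \emph{growth} of $Z$ is the result of finitely many births. A map from chambers to a $G$-set is \emph{color-preserving} if it takes each step of color $i$ to an application of $r_i$.

\begin{lemma}\label{lem:birth}
Let $Z'$ be a growth of $Z$.
\begin{itemize}
\item[(a)] $Z'$ is a partial $G$-tope.
\item[(b)] Let $Z'$ lie in a partial $G$-tope $T$. If any two chambers of $Z$ are well joined in $T$, then so are any two chambers of $Z'$.
\item[(c)] A color-preserving map on $\Ch(Z)$ extends uniquely to one on $\Ch(Z')$.
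\end{itemize}
\end{lemma}

\begin{proof}
It suffices to treat one birth. For a chamber $x$, let $\bar x$ be obtained by replacing $v$, if present, by $v_0$.

In the string case every element is still incident with elements of all linked types. In the free case every flag containing $v$ lies in the chamber formed by $v$ and its parents. So flags of connected type extend to chambers. A panel that has $v$ among its defining elements has one member. The other panels belong to $Z$, and only the chosen one gains a member. This proves (a).

If $x$ contains $v$ and $x'$ does not, they differ in type $i$, and we go from $x$ to $x'$ through $\bar x$. If both contain $v$, a gallery that joins $\bar x$ and $\bar x'$ well uses neither $i$ nor a color linked to $i$, so we may replace $v_0$ by $v$ along it. This proves (b).

For (c) we must put $\phi(x)=r_i\phi(\bar x)$ when $x$ contains $v$. This works because every other step from $x$ has a color not linked to $i$.
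\end{proof}

Perform a sequence of births in which every open panel is eventually used. The union $\wh Z$ is thin, and we call it the \emph{free extension} of $Z$. Give the elements of $Z$ \emph{date} $0$, and the $k$-th element born date $k$. If two incident elements are not both in $Z$, the earlier is a parent of the later.

An element has at most one parent of each type. Hence, in any panel of $\wh Z$, either both members lie in $Z$ or the later member was born at that panel. Call a step \emph{old} in the first case. In the second case, call it \emph{outward} if it introduces the later member and \emph{inward} if it removes it.

\begin{lemma}\label{lem:outward}
Suppose that a gallery of $\wh Z$ has a reduced word, and that an outward step of color $i$ introduces $v$. Then every later step whose color $j$ is equal or linked to $i$ is outward and introduces a descendant of $v$.
\end{lemma}

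\begin{proof}
We use induction on the distance between the two steps. If a step between them has a color equal or linked to each of $i$ and $j$, apply the induction hypothesis twice. Otherwise $i\neq j$, since the word is reduced, and neither $i$ nor $j$ occurs in between. The second step then removes a parent of $v$ and introduces another element of the same type incident with $v$. That element is a child of $v$.
\end{proof}

\subsection{Rays}

Let $K$ be connected. A \emph{$K$-section} is the set of all $(K\cup\partial K)$-flags of $\wh Z$ that agree on $\partial K$ with a given chamber of $Z$. We call these flags \emph{points}, and write $x|K$ for the $(K\cup\partial K)$-flag contained in a chamber $x$. The group $G_K$ acts on each $K$-section.

The chambers containing a point $s$ have the form $s\cup o$, and the set of possible \emph{completions} $o$ depends only on the section. By repeatedly removing the latest element with an inward step, we see that every $G_K$-orbit in a section has a point lying in $Z$. In the same way, every completion is obtained from one lying in $Z$ by an element of $G$ that commutes with $G_K$.

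Along a gallery $s_0,s_1,\dots$ in a $K$-section, the steps of color $i$ cut the set of times into \emph{$i$-intervals}. The element of type $i$ is constant on each of them.

\begin{lemma}\label{lem:shuffle}
For each $i\in K$ choose an $i$-interval $J_i$, so that $J_i\cap J_j\neq\emptyset$ for linked $i$ and $j$. Let $g\in G_K$ be given by those steps that precede the chosen interval of their own color, in their original order. Then, for each $i\in K$, the element of type $i$ in $gs_0$ is the one present during $J_i$.
\end{lemma}

\begin{proof}
Because the intervals overlap, an unselected step never precedes a selected step of equal or linked color. So the selected steps can be moved to the front by interchanging consecutive steps with distinct unlinked colors. Such an interchange does not alter the elements introduced.
\end{proof}

For each full $u\in G_K$ fix a reduced word, and use the reversed word for $u^{-1}$. Starting at a point $s$ of a $K$-section, follow this word repeatedly, and call each repetition a \emph{round}. If $\langle u\rangle s$ is infinite, this gallery is the \emph{ray} $(s,u)$. Two rays $(s,u)$ and $(s',u')$ are \emph{parallel} if they lie in the same $K$-section and
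\[
s'=gs,\qquad u'^{\,q}=gu^pg^{-1}\qquad\text{for some }g\in G_K\text{ and }p,q>0 .
\]
This is an equivalence relation.

\begin{lemma}\label{lem:rays}
\textup{(a)} If $\langle u\rangle s$ is finite, the whole gallery lies in $Z$. If it is infinite, all but finitely many steps are outward.

\textup{(b)} Two rays with infinitely many elements in common are parallel.

\textup{(c)} The rays $(s,u)$ and $(s,u^{-1})$ are not parallel.
\end{lemma}

\begin{proof}
(a) If one step is outward, then by Lemma~\ref{lem:outward} so are all steps at least $|K|$ rounds later, and the orbit is infinite. If no step is outward, dates never increase, so eventually all steps are old. Since $Z$ is finite, the gallery is then periodic, and all its steps are old.

(b) Discarding initial rounds does not affect parallelism, so assume that all steps of $(s,u)$ and $(s',u')$ are outward. Let $R$ and $R'$ be the sets of elements they introduce. By Lemma~\ref{lem:outward}, each element of $R$ is an ancestor of all but finitely many elements of $R$. Only finitely many ancestors of elements of $R$ lie outside $R$, and the same statements hold for $R'$. As $R\cap R'$ is infinite, $R$ and $R'$ differ by a finite set. Looking at types and parents, we see that the rays lie in the same $K$-section.

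By Lemma~\ref{lem:outward}, both rays introduce elements of equal or linked types in order of date. Advance $s'$ so that, for each $i\in K$, the elements of type $i$ on the second ray form a tail of those in $R$. Incident elements of $R$ are parent and child, so they are simultaneously present on the first ray. Lemma~\ref{lem:shuffle} therefore gives elements $g_k$ with $u'^{\,k}s'=g_ks$. The steps selected for $g_{k+1}$ but not for $g_k$ introduce the elements of one round of the second ray, in the same order up to commutations. Hence $g_k=u'^{\,k}g_0$.

The elements of a point with types in $K$ are introduced within $|K|$ rounds of each other. So $g_k=h_ku^{m_k}$, where $h_k$ has bounded length and $m_k\to\infty$. Choose $k<l$ with $h_k=h_l$ and $m_k<m_l$. Then $u'^{\,l-k}=g_0u^{m_l-m_k}g_0^{-1}$.

(c) Suppose that $gs=s$ and $gu^pg^{-1}=u^{-q}$ with $p,q>0$. Then $g\in\Comm(u)$, and $g$ commutes with no non-trivial power of $u$. By Lemma~\ref{lem:groups}, $g$ is a non-trivial element of finite order, so it cannot fix $s$.
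\end{proof}

\subsection{Splicing}

Let $\phi$ be an equivariant map from $\Ch(\wh Z)$ to a $G$-set. For points $s,s'$ of one section, write $s\equiv_\phi s'$ if $\phi(s\cup o)=\phi(s'\cup o)$ for every completion $o$. This is a $G_K$-invariant equivalence relation. The next lemma joins the far ends of rays.

\begin{lemma}\label{lem:splice}
For $\nu=1,\dots,k$, let $s_\nu,s'_\nu$ be points of a common section. Suppose that the $2k$ pairs $(s_\nu,u_\nu)$ and $(s'_\nu,u_\nu^{-1})$ are pairwise non-parallel rays. Let $Z'$ be a finite subset of $\wh Z$. For all sufficiently large $L_1,\dots,L_k$ there is a finite partial $G$-tope $Z^*\supseteq Z\cup Z'$ such that:
\begin{itemize}
\item[(a)] the word $u_\nu^{L_\nu}$ leads from $s_\nu$ to $s'_\nu$ in $Z^*$;
\item[(b)] if any two chambers of $Z$ are well joined in $Z^*$, then so are any two chambers of $Z^*$;
\item[(c)] if $u_\nu^{L_\nu}s_\nu\equiv_\phi s'_\nu$ in $\wh Z$ for all $\nu$, then the restriction of $\phi$ to $\Ch(Z)$ extends to a color-preserving map on $\Ch(Z^*)$.
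\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:rays}, some finite stage in the construction of $\wh Z$ contains $Z'$, all elements common to two of the rays, and each ray up to a time after which all its steps are outward. Choose $M$ so large that this stage contains no element introduced after round $M$ of a ray. Add, in order, the missing elements of the first $M$ rounds of each ray. This gives a growth $Z_1\subseteq\wh Z$ of $Z$.

For each $\nu$, dropping the index, attach an \emph{ear} to $Z_1$. This is a gallery with word $u^{L-2M}$ from $u^Ms$ to $u^{-M}s'$. Each of its steps introduces a new element, except that the last step of each color introduces the element of that type in $u^{-M}s'$. Elements of linked types that are simultaneously present on an ear are declared incident. Call the result $Z^*$. A new element is present for at most the duration of one round, and for large $L$ no incidence is added within $Z_1$. On each ear fix $6n+1$ disjoint time intervals, called \emph{windows}, each three rounds long and avoiding the first and last rounds.

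We claim that \emph{every set $\Omega$ of at most $3n$ elements of $Z^*$ lies in a subsystem that is a growth of $Z$.} An element meets at most two windows. So on each ear we can choose a window during which no new element in $\Omega$ is present. Delete the new elements that are present only within the chosen windows, and call what remains $Z^\circ$. A remaining new element is \emph{early} if it is present before the chosen window, and \emph{late} if it is present after it. No early element is incident with a late one.

Define $\iota\colon Z^\circ\to\wh Z$ to be the identity on $Z_1$, to send early elements to the corresponding elements of the ray $(u^Ms,u)$, and to send late elements to those of the ray $(u^{-M}s',u^{-1})$. This map is injective and preserves incidence. Now add the early elements to $Z_1$ in order, and the late ones in reverse order. Each is attached exactly to the defining elements of one panel. That panel is open at the time, since otherwise $\iota$ would produce a panel of $\wh Z$ with three members. So each addition is a birth, and the claim holds.

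By the claim and Lemma~\ref{lem:birth}, $Z^*$ is a partial $G$-tope and satisfies (b). Property (a) holds by construction.

For (c), given a chamber $x$ of $Z^*$, take $\Omega=x$ and assign to $x$ the value $\phi(\iota x)$. We check that this does not depend on the windows, by changing the window on one ear. If no new element of $x$ on that ear lives between the two windows, then $\iota x$ does not change. Otherwise all elements of $x$ with types in $K$ live between them, because $K$ is connected and incident elements overlap in time. By Lemma~\ref{lem:shuffle}, the two images of $x$ are then
\[
gu^{M}s\cup o\qquad\text{and}\qquad gu^{M-L}s'\cup o
\]
with the same $g\in G_K$ and the same $o$. Since $u^Ls\equiv_\phi s'$, they have the same image under $\phi$. Finally, the map is color-preserving because the same windows can be used for two neighboring chambers.
\end{proof}

\subsection{The embedding theorem}

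Let $O$ be the set of open panels of $Z$, and put $\Dbl(Z)=\Ch(Z)\times\bZ_2^{O}$. If $x$ has a neighbor $x'$ of color $i$, let $r_i(x,\epsilon)=(x',\epsilon)$. Otherwise let $r_i$ keep $x$ and change the coordinate of $\epsilon$ at the $i$-panel of $x$. A step whose color is not linked to $i$ leaves the $i$-panel unchanged, so this defines an action of $G$.

\begin{lemma}\label{lem:double}
If any two chambers of $Z$ are well joined, then $\Dbl(Z)$ is a finite $G$-tope containing $Z$.
\end{lemma}

\begin{proof}
Condition (T1) is clear. Let $Z_I(x)$ be the set of chambers that agree with $x$ outside $I$, and let $O_I(x)$ be the set of their open panels with colors in $I$. Then
\[
G_I(x,\epsilon)=Z_I(x)\times\bigl(\epsilon+\bZ_2^{O_I(x)}\bigr).
\]
So the action is transitive, and (T2) amounts to $O_I(x)\cap O_J(x)=O_{I\cap J}(x)$. In the free case this holds because an open panel determines its chamber. In the string case let $I=[0,l]$ and $J=[k,n-1]$, and let $x'\in Z_I(x)$ and $x''\in Z_J(x)$ share an open $i$-panel, where $k\leq i\leq l$. The chamber that follows $x''$ up to type $i$, and $x'$ from there on, lies in $Z_{I\cap J}(x)$ and has the same panel.

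In the free case, three pairwise intersecting sets $Z_I(x)$ have a common point because flags extend to chambers. The same is true of three pairwise intersecting faces of a cube, so (T3) holds. The displayed formula also shows that $x\mapsto(x,0)$ induces an embedding of $Z$.
\end{proof}

Call $Z$ a \emph{frame} if it satisfies the following for each chamber $x$ and each $K\subseteq S$. If no chamber reached from $x$ by a $K$-gallery has an open panel with color in $K$, then every chamber that agrees with $x$ outside $K$ is reached in this way. For polytopes, this says that a part of a section that has already closed up must be the whole section.

\begin{thm}\label{thm:embed}
For a finite partial $G$-tope $Z$ the following are equivalent: $Z$ is a frame; $Z$ is contained in a $G$-tope; $Z$ is contained in a finite $G$-tope.
\end{thm}

\begin{proof}
If $Z$ lies in a $G$-tope, a $K$-component of $Z$ without open panels of colors in $K$ is a whole $G_K$-orbit. So $Z$ is a frame.

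Conversely, let $Z$ be a frame. We record an observation.
\begin{itemize}
\item[($*$)] If two chambers of $Z$ agree outside a connected set $K$ and are not joined by a $K$-gallery of $Z$, then $|K|\geq2$ and both have infinite $G_K$-orbits in $\wh Z$.
\end{itemize}
Indeed, each orbit contains an outward step, and Lemma~\ref{lem:outward} applies to an infinite reduced word beginning with that step.

Consider a $K$-section with $d\geq2$ orbits. They are all infinite by ($*$), so they have representatives $s_1,\dots,s_d$ not lying in $Z$. For a full $u\in G_K$, the pairs $(s_j,u^{\pm1})$ are pairwise non-parallel rays, by Lemma~\ref{lem:rays}. Apply Lemma~\ref{lem:splice} to all these sections at once, joining $s_j$ to $s_{j+1}$. Let $Z'$ contain the $s_j$ and enough galleries to connect, in each orbit of each section, the chosen representative (if any) and all points lying in $Z$.

Chambers of $Z$ that agree outside a connected set $K$ are now joined by a $K$-gallery. For an arbitrary pair of chambers of $Z$, we change the components of the set where they differ one at a time. So they are well joined in $Z^*$. By Lemmas~\ref{lem:splice}(b) and~\ref{lem:double}, $\Dbl(Z^*)$ is a finite $G$-tope containing $Z$.
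\end{proof}

\section{From premaniplexes to polytopes}\label{sec:local}

In this section $G$ is $W^n$ or $\cC^5$. A transitive $G$-set is \emph{admissible} if its point stabilizers are torsion-free and, when $G=\cC^5$, every $V_1$-orbit is the direct product of an $\langle r_0,r_1\rangle$-set and an $\langle r_3,r_4\rangle$-set. Every $G$-tope is admissible.

A pattern is \emph{normal} if each positive condition has the form $x'=r_ix$, or $x'\in Ax$ with $A$ standard. The condition $x'\in ghAh^{-1}x$ is equivalent to $h^{-1}g^{-1}x'\in Ah^{-1}x$. So Lemma~\ref{lem:groups}(b) lets us make any pattern normal, effectively, by adding variables along two galleries for each positive condition.

A \emph{model} of a normal pattern consists of a frame $Z$, a \emph{marked} chamber of $Z$ for each variable, an admissible $G$-set $X$, and a color-preserving map $\phi\colon\Ch(Z)\to X$, such that:
\begin{itemize}
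\item[(M1)] marked chambers have no open panels;
\item[(M2)] if $x$ and $x'$ agree outside $K$, then $\phi(x')\in G_K\phi(x)$;
\item[(M3)] if $x$ is marked and $x'_i\neq x_i$, then $\phi(x')\notin G_{S\setminus\{i\}}\phi(x)$;
\item[(M4)] the images of the marked chambers solve the pattern in $X$.
\end{itemize}
Note that $X$ may violate (T2) and (T3) away from the image of $Z$.

\begin{thm}\label{thm:local}
A normal pattern with $k$ variables has a solution in a $G$-tope if and only if it has a model whose frame has at most $2nk+n4^{nk}$ elements.
\end{thm}

\begin{proof}
Suppose that there is a solution in a $G$-tope $P$. Let $Z_0$ consist of the elements of the $k$ chambers and of their neighbors, so that $|Z_0|\leq2nk$. In the string case put $Z=Z_0$. In the free case, extend each maximal flag $F$ of $Z_0$ that is not a chamber to a chamber of $P$. The extra elements lie outside $Z_0$, by maximality. Adjoin new copies of them, incident only with each other and with the elements of $F$, and let $Z$ be the result. The added chambers have no neighbors in $Z$.

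In both cases $Z$ is a partial $G$-tope of the required size. Its natural map to $P$ gives $\phi$, with $X=P$, and each element of $Z_0$ has a single preimage. Conditions (M1)--(M4) follow. If $K\neq\emptyset$, a $K$-component of $Z$ without open panels of colors in $K$ lies in $Z_0$ and is a $G_K$-orbit of $P$. A chamber of $Z$ agreeing with it outside $K$ is mapped into this orbit, and so belongs to it. Thus $Z$ is a frame.

Conversely, take a model, and extend $\phi$ to $\Ch(\wh Z)$ by Lemma~\ref{lem:birth}(c). By (M1), (M3) and (M4), the conditions $x'=r_ix$ hold for the marked chambers. A \emph{task} is a triple $(x,x',A)$ of one of two kinds:
\begin{itemize}
\item $x,x'$ are marked and $x'\in Ax$ is a condition of the pattern;
\item $x,x'$ and $K$ are as in ($*$), and $A=G_K$.
\end{itemize}
In each case $A\leq G_I$ is standard, with an element $u=\prod u_K$ as in the definition. By (M2)--(M4), $x$ and $x'$ agree outside $I$, and $\phi(ax)=\phi(x')$ for some $a\in A$. We shall use splicing to achieve $x'\in Ax$ for every task.

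\smallskip\noindent\emph{Step 1: reduction to rays.}
Fix a task. Call a component $K$ of $I$ \emph{active} if both $x|K$ and $x'|K$ have infinite orbits under the projection of $A$ to $G_K$. For a task of the second kind, $K$ is active by ($*$).

If $K$ is not active, then $(ax)|K=x'|K$. To see this, let $a_K$ be the coordinate of $a$ in $G_K$, and suppose first that the orbit of $x|K$ is finite. Then $a_Kx$ is a chamber of $Z$, by (M1) if $|K|=1$ and by Lemma~\ref{lem:rays}(a) otherwise. Its image lies in $G_{I\setminus K}\phi(x')$, so (M3) gives the claim. If the orbit of $x'|K$ is finite, argue in the same way with $a^{-1}$.

A group is not a finite union of cosets of subgroups of infinite index \cite{Neu}. So there is $c\in A$ such that, with $y=cax$ and $y'=cx'$, neither $y|K$ nor $y'|K$ lies in $Z$ for any active $K$. Then $(y|K,u_K)$ and $(y'|K,u_K)$ are rays. The chambers $y$ and $y'$ agree outside the active components, and $\phi(y)=\phi(y')$. It will suffice to arrange that a power of $u$ takes $y$ to $y'$.

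\smallskip\noindent\emph{Step 2: $y|K\equiv_\phi y'|K$ for active $K$.}
Suppose first that $G=\cC^5$ and that $K$ is $\{0,1\}$ or $\{3,4\}$. Then $y_2=y'_2$ lies in $Z$. The chambers containing it form the product of a $\{0,1\}$-section and a $\{3,4\}$-section. Every orbit in these sections meets $Z$. So, by (M2), changing one coordinate changes the image under $\phi$ by an element of the corresponding factor of $V_1$. As $V_1$-orbits of $X$ are products, $\phi$ is a product map on these chambers, and the claim follows.

In all other cases $K$ is the only active component, and at most one color lies outside $K\cup\partial K$. Any two completions then differ by at most one step, whose generator commutes with $G_K$. The claim follows from $\phi(y)=\phi(y')$.

\smallskip\noindent\emph{Step 3: grouping the rays.}
Different tasks may give parallel rays, so we cannot yet apply Lemma~\ref{lem:splice}. A \emph{line} is a class of the equivalence relation on rays generated by parallelism and by $(s,w)\sim(s,w^{-1})$. Form a finite graph with one edge for each task and each active $K$. The edge is labeled $(t,t',w)=(y|K,y'|K,u_K)$, and its ends are the lines of $(t,w)$ and $(t',w)$. Call a component of this graph a \emph{bundle}. All rays of a bundle lie in one section.

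The lines of a bundle have representatives $(s_1,w_0),\dots,(s_d,w_0)$ with the same full element $w_0$ and with $s_1\equiv_\phi\dots\equiv_\phi s_d$. Indeed, suppose that one end of an edge $(t,t',w)$ already has a representative, so that $t=gs_j$ and $g^{-1}wg$ is commensurable with $w_0$. Then $(g^{-1}t',w_0)$ represents the other end, and $g^{-1}t'\equiv_\phi s_j$. We proceed in this way along a spanning tree.

Let $H=\{f\in\Comm(w_0):fs_1\equiv_\phi s_1\}$. This group fixes a point of $X$, so it is torsion-free. It is also virtually cyclic, and hence cyclic. For any edge $(t,t',w)$ of the bundle we have $t=gs_j$ and $t'=g's_l$, where $g^{-1}wg$ and $g'^{-1}wg'$ are commensurable with $w_0$. Then $f=g^{-1}g'$ lies in $\Comm(w_0)$, and $fs_l\equiv_\phi s_j$. Thus
\begin{equation}\label{eq:edge}
t=gs_j,\qquad t'=gfs_l,\qquad f\in H .
\end{equation}

\smallskip\noindent\emph{Step 4: a finite quotient.}
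We construct an equivariant map $\psi$ from $\Ch(\wh Z)$ to a finite $G$-set $\bar X$ that retains the negative conditions of the pattern and, in every bundle, the relations $s_j\equiv s_1$ and $fs_1\equiv s_1$ for $f\in H$.

It is enough to check these relations for a generator of $H$ and for the completions lying in $Z$. Together with color preservation on $\Ch(Z)$, they amount to finitely many equations $g\phi(z)=\phi(z')$ with $z,z'\in\Ch(Z)$. Write $X=G/N$ and $\phi(z)=g_zN$. Let $N_0\leq N$ be generated by the corresponding elements $g_{z'}^{-1}gg_z$. Each negative condition, say $\phi(z')\notin R\phi(z)$, implies $g_{z'}\notin Rg_zN_0$. By (F1) there is a normal subgroup $N_1$ of finite index such that $g_{z'}\notin Rg_zN_0N_1$ in each case. Take $\bar X=G/N_0N_1$ and $\psi(z)=g_zN_0N_1$, and extend $\psi$ by Lemma~\ref{lem:birth}(c).

For each bundle, let $e$ generate $H$ if $H\neq1$. Otherwise let $e$ be a non-trivial power of $w_0$ that acts trivially on $\bar X$. In both cases $e$ is commensurable with $w_0$, we have $H\leq\langle e\rangle$, and $es_j\equiv_\psi s_j$ for all $j$. By Lemma~\ref{lem:groups}(a), after translating all $s_j$ by one element of $G_K$ and conjugating accordingly, we may assume that $e$ is full.

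\smallskip\noindent\emph{Step 5: splicing.}
The rays $(s_j,e^{\pm1})$ of all bundles are pairwise non-parallel, by the choice of lines and Lemma~\ref{lem:rays}(c). Let $Z'$ contain galleries witnessing $y=cax$ and $y'=cx'$ for all tasks, and \eqref{eq:edge} for all edges. Apply Lemma~\ref{lem:splice} so that in each bundle $e^{L_j}$ leads from $s_j$ to $s_{j+1}$, with indices modulo $d$. Choose the $L_j$ so that $p=L_1+\dots+L_d$ is a large prime, different for different bundles. Let $P$ be the free extension of $Z^*$.

In $P$, the points $s_j$ and $fs_l$ of a bundle lie in one $\langle e\rangle$-orbit, whose size divides $p$. For an edge as in \eqref{eq:edge}, we have $w^q=ge^mg^{-1}$ for some $q>0$ and $m\neq0$ independent of $p$. We take $p>q|m|$. Then $w^\kappa t=t'$ whenever $\kappa$ is divisible by $q$ and lies in a certain residue class modulo $p$.

Now fix a task. Its active components belong to different bundles, and so have different primes. For a non-active component with $|K|\geq2$, the point $y|K=y'|K$ is periodic under $u_K$ along a gallery in $Z$; we take the primes larger than all these periods. The Chinese remainder theorem gives $\kappa$ with $u^\kappa y=y'$. Hence $x'=c^{-1}u^\kappa cax\in Ax$ in $P$.

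The tasks of the second kind show that any two chambers of $Z$ are well joined in $P$. Undoing births sends galleries to galleries without introducing new colors, so they are well joined in $Z^*$. By Lemmas~\ref{lem:splice}(b) and~\ref{lem:birth}(b), $P$ is a $G$-tope. The tasks of the first kind give the positive conditions. By Lemmas~\ref{lem:splice}(c) and~\ref{lem:birth}(c), there is an equivariant map $P\to\bar X$ that agrees with $\psi$ on the marked chambers. The negative conditions hold in $\bar X$, so they hold in $P$.
\end{proof}

\section{Deciding whether polytopality is preserved}\label{sec:algorithm}

Theorem~\ref{thm:local} replaces polytopes by admissible $G$-sets, which can be handled with automata.

\begin{prop}\label{prop:admissible}
Let $G$ be $W^n$ or $\cC^5$. It is decidable whether a pattern has a solution in some admissible $G$-set.
\end{prop}

\begin{proof}
In a $G$-set $X$, call the $D$-orbits \emph{ports} and the $V_j$-orbits \emph{blocks of index $j$}. Let $B(X)$ be the bipartite graph that joins each port to the blocks containing it. For $X=G/N$, this is the quotient of the Bass--Serre tree of $G$ by $N$. Every element of finite order is conjugate into some $V_j$, so admissibility is a condition on the individual blocks. A block is \emph{free} if $V_j$ acts freely on it.

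\smallskip\noindent\emph{Step 1: bounding the topology.}
Suppose that a pattern with $r$ positive conditions has a solution in an admissible $G/N$. As in Step~4 above, there is an $r$-generated $N_0\leq N$ such that the solution lifts to $G/L$ whenever $N_0\leq L\leq N$. Consider those $L$ that are generated by $c$ subgroups of the form $N\cap gV_1g^{-1}$ and $f$ further elements, with $c+f\leq r$. Choose one with $f$ minimal.

The group $L$ acts on the Bass--Serre tree with trivial edge stabilizers. So it is the free product of $\pi_1B(G/L)$ and one stabilizer for each non-free block. Killing the $c$ chosen subgroups leaves the free product of $\pi_1B(G/L)$ and the remaining stabilizers, and this group is $f$-generated. By Grushko's theorem, the ranks of these factors add up to at most $f$. If a stabilizer remained, we could enlarge it to the corresponding $N\cap gV_1g^{-1}$, replacing $(c,f)$ by at most $(c+1,f-1)$. So none remains.

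Thus each block of $X=G/L$ is free or isomorphic to a block of $G/N$, and $X$ is admissible. It has at most $r$ non-free blocks, and $B(X)$ has first Betti number at most $r$. The \emph{core} is the smallest connected subgraph of $B(X)$ that contains all cycles, all non-free blocks and the ports of the variables. It is a union of a computably bounded number of \emph{chains}: paths whose interior nodes have degree $2$ in the core and are free blocks or ports without variables. The rest of $B(X)$ consists of trees of free blocks. Conversely, take a finite connected collection of admissible blocks glued along ports, with no port in two blocks of the same index. Attaching such trees makes it an admissible $G$-set.

\smallskip\noindent\emph{Step 2: bounding the core.}
Construct a finite directed graph $Q$, with edges labeled by elements of the groups $V_j$, such that each subset of $G$ in the pattern is the set of labels of paths between two specified vertices. We use bouquets of cycles that can be traversed in both directions, joined by one-way paths. Each condition then asserts or denies that one pair in $X\times Q$ is reachable from another.

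Whenever a path of $Q$ has its label in $D$, add an edge with the same ends and label. This is effective by (F2), and it does not change the conditions. A tree of free blocks lifts to the Bass--Serre tree. So a walk that enters such a tree through a port can return only to that port, and then its label is in $D$. Hence reachability between points of the core can be computed within the core.

Let $\pi_0,\pi_1,\dots$ be the ports along a chain, each identified with $D$. For $t\geq1$, record the index of the block just before $\pi_t$, and the reachability relation on $(\pi_0\sqcup\pi_t)\times Q$ given by the blocks between $\pi_0$ and $\pi_t$. There is a computable bound on the number of possible records. If $t<t'$ have the same record, remove the blocks between $\pi_t$ and $\pi_{t'}$ and identify these ports. The truth value of every condition is unchanged. So we may assume that the core has a computably bounded number of nodes.

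\smallskip\noindent\emph{Step 3: the blocks.}
We list the possible core graphs and positions of the variables. It remains to decide, for a block with a given number of distinct marked ports, which reachability relations on these ports can occur. This is a finite check unless $G=\cC^5$ and the block has index $1$.

In that case let $T=\langle r_0r_1,r_3r_4\rangle\cong\bZ^2$, a normal subgroup of index $4$ in $V_1$. The admissible blocks are the sets $V_1/\Lambda$ with $\Lambda=p\bZ\times q\bZ$ and $p,q\geq0$. After a finite choice of cosets of $T$, the marked ports are described by unknown vectors in $\bZ^2$. Within a strong component of $Q$, every edge has a reverse edge with the inverse label. So the paths between two vertices of $Q$ that use only labels in $V_1$ yield a finite union of products of cosets of subgroups of $V_1$. Such a set is a computable finite union of cosets of subgroups $M\leq T$. Therefore both the reachability relation and the distinctness of the ports are expressed by Boolean combinations of statements $\ell\in M+\Lambda$, where $\ell$ is an affine function of the unknowns.

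If $M=0$, such a statement is a pair of divisibilities. Otherwise $T/M$ has rank at most $1$; let $b>0$ annihilate its torsion. The statement then says that, for some $0\leq i,j<b$, the image of $\ell-(ip,jq)$ in $T/M$ lies in the subgroup generated by the images of $(bp,0)$ and $(0,bq)$. These images lie in a fixed cyclic free summand. In all cases we obtain a Boolean combination of statements $z\in\alpha\bZ+\beta\bZ$, with $z,\alpha,\beta$ affine in $p$, $q$ and the unknowns.

Such a statement says that $z$ is the sum of a multiple of $\alpha$ and a multiple of $\beta$. Its negation says that some integer divides $\alpha$ and $\beta$ but not $z$. Both are existential formulas. The existential theory of the integers with addition, order and divisibility is decidable, by the theorem of Bel'tyukov \cite{Bel} and Lipshitz \cite{Lip}. This completes the algorithm.
\end{proof}

We can now prove the positive part of our answer. An operator with voltages in $\cC^n$, where $n<5$, will be regarded as having voltages in $\cC^5$.

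\begin{thm}\label{thm:main}
Let $(\cY,\eta)$ be a finite voltage operator acting on hypertopes of any rank, or on polytopes of rank at most $5$. The rank of $\cY$ is arbitrary. Then $(\cY,\eta)$ preserves polytopality if and only if none of its failure patterns, in normal form, has a model whose frame satisfies the bound of Theorem~\ref{thm:local}. There is an algorithm that checks this condition.

More generally, it is decidable whether a pattern has a solution in a hypertope of given rank, or in a polytope of given rank $n\leq5$.
\end{thm}

\begin{proof}
For $n<5$, the $\cC^n$-orbits in $5$-polytopes are exactly the $n$-polytopes, since every polytope is a face of its pyramid. So passing to $\cC^5$ does not affect whether an operator preserves polytopality. For a pattern, we add the conditions that all variables lie in one $\cC^n$-orbit. We may therefore assume that $G$ is $W^n$ or $\cC^5$.

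The characterization follows from Lemma~\ref{lem:patterns} and Theorem~\ref{thm:local}. To decide whether a model exists, list the finitely many marked frames of the permitted size that satisfy (M1). For each of them, color preservation and (M2)--(M4) form a pattern whose variables are the chambers of the frame. Apply Proposition~\ref{prop:admissible} to it.
\end{proof}

For many classical operations there is a simpler test, valid in every rank. Call an operator \emph{parabolic} if all the groups $\eta_I(y,y)$ are parabolic. This holds whenever the only non-trivial voltages are generators placed on semiedges, as for the Wythoffian, pyramid and prism operators of \cite{HMM}.

\begin{thm}\label{thm:parabolic}
For polytopes of any rank, it is decidable whether a finite parabolic operator preserves polytopality. If it does not, then it fails on a finite polytope.
\end{thm}

\begin{proof}
In a polytope, $x'\in ghG_Ih^{-1}x$ means that $h^{-1}g^{-1}x'$ and $h^{-1}x$ agree outside $I$. Add variables along the galleries leading to these two chambers. A failure pattern then becomes a statement about which elements of some number $k$ of chambers coincide. By Theorem~\ref{thm:embed}, it has a solution in a polytope if and only if it has one in a frame with at most $nk$ elements, and in that case it has one in a finite polytope.
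\end{proof}

\section{Operations on polytopes of higher rank}\label{sec:undec}

In this section $G=\cC^n$. We encode subgroup membership in a voltage operator.

\begin{thm}\label{thm:gadget}
Let $m\geq5$. Given a finitely generated $C\leq G$ and $t\in G$, one can construct a finite $(n,m)$-voltage operator $(\cY,\eta)$ that preserves connectivity and has the following property. For every polytope $P$, the premaniplex $P\ert\cY$ is a polytope if and only if $C$ and $A=\langle C,t\rangle$ have the same orbits on the chambers of $P$.
\end{thm}

\begin{proof}
Write $C=\langle c_0,\dots,c_d\rangle$ with $c_0=c_1=1$. We first build a partial polytope of rank $5$, using order notation for incidence. Let $Z_0$ have the elements
\[
v;\qquad e,e';\qquad p_0,\dots,p_d;\qquad f_1,\dots,f_d;\qquad F
\]
of types $0,1,2,3,4$, respectively. The incidences are $v<e,e'<p_j$ for all $j$, and $p_{j-1},p_j<f_j<F$ for $j\geq1$. This is a partial polytope in which any two chambers are well joined. Put $x^0=(v,e,p_0,f_1,F)$.

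\smallskip\noindent\emph{Arms.}
Let $x$ be a chamber with an open $0$-panel, and let $h\in\{3,4\}$. From $x$, follow the colors $0,1,\dots,h,h-1,\dots,1$, performing a birth at each step. Call the new elements $a_0,\dots,a_h,b_{h-1},\dots,b_1$. Then add an element $b_0$ of type $0$, incident with $a_1$ and $b_1$. We call this an \emph{arm of height $h$}, and we call the $0$-panel defined by $b_1$ its \emph{tip}. The face $b_2$ is a digon with edges $a_1,b_1$ and vertices $a_0,b_0$.

The result is a partial polytope, and its chambers are still pairwise well joined. For the births this is Lemma~\ref{lem:birth}. For a pair of chambers involving $b_0$, the argument of that lemma applies with $a_0$ in place of $v_0$, unless both contain $b_0$ and they have different edges. In that case one of them contains $b_1$, and hence $b_2$, and we first change its edge to $a_1$.

Attach an arm of height $3$ at $x^0$. Attach also the dual of such an arm at $x^0$, reversing the order of the types. Then attach $n$ arms of height $4$, one after another. For each of these, a birth of type $1$ between $a_0$ and $a_2$ of the preceding non-dual arm provides an open $0$-panel; we start from its chamber through $f_1$ and $F$. If $m>5$, add one element of each type $5,\dots,m-1$, incident with all elements of the preceding type. Call the resulting system $Z$, and let $\cY=\Dbl(Z)$. By Lemma~\ref{lem:double}, $\cY$ is a finite $m$-polytope.

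\smallskip\noindent\emph{Voltages.}
A step from $e$ to $e'$ in the panel defined by $v$ and $p_j$ gets voltage $c_j$. Orient each tip. The tips of the arm of height $3$ and of the dual arm get voltage $t$, and those of the arms of height $4$ get $r_0,\dots,r_{n-1}$. Reverse steps get inverse voltages. All other steps of $\cY$, including those through open panels of $Z$, get voltage $1$.

No chamber has two panels with non-trivial voltage. An alternating square with unlinked colors crosses each of its two panels once in each direction, so its voltage is trivial. Thus $(\cY,\eta)$ is a voltage operator. Each digon can be reached from $x^0$ with trivial voltage, and going around it picks up the voltage of the tip. So the voltages of closed paths generate $G$, and the operator preserves connectivity.

\smallskip\noindent\emph{The intersection property.}
Condition (T1) for $P\ert\cY$ is inherited from $\cY$. Let $I=[0,l]$ and $J=[k,m-1]$. Suppose that two points of $P\ert\cY$ are joined both by an $I$-path and by a $J$-path. Since $\cY$ is a polytope, we can move one of them along an $(I\cap J)$-path so that they have the same $\cY$-coordinate $y=(x,\epsilon)$. Put $\Gamma_I=\eta_I(y,y)$; this is the group of voltages of closed $I$-galleries of $Z$ at $x$. Then (T2) is equivalent to
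\begin{equation}\label{eq:orbits}
\Gamma_I\xi\cap\Gamma_J\xi=\Gamma_{I\cap J}\xi\qquad\text{for all chambers $\xi$ of $P$,}
\end{equation}
for all $x$, $k$ and $l$. This is automatic when $\Gamma_{I\cap J}$ equals $\Gamma_I$ or $\Gamma_J$. In particular it holds if one of these groups is trivial, if $k=0$, or if $l\geq4$. So let $k\geq1$ and $l\leq3$.

Steps of positive color with non-trivial voltage occur only in chambers containing $v$. Hence $\Gamma_J=1$ unless $x_0=v$. Steps of color at most $3$ with non-trivial voltage occur only in chambers containing $F$ or an element $a_4$ of an arm of height $4$, and such an $a_4$ is not above $v$. Hence, when $x_0=v$, we have $\Gamma_I=1$ unless $x_4=F$. We may therefore assume that $x_0=v$ and $x_4=F$, so that $x_0,\dots,x_4$ lie in $Z_0$. Three cases remain.

If $k\geq2$, a $J$-gallery keeps the edge $e$ or $e'$. It cannot reach the tip of the dual arm, so $\Gamma_J=1$.

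If $k=1$ and $l\leq2$, an $I$-gallery keeps $x_3=f_j$ and meets no tip. For $j=1$ we get $\Gamma_I=1$, because $c_0=c_1=1$. For $j\geq2$, the only element below $f_j$ and outside $Z_0$ is the vertex $a_0<e$ of the first arm. Replacing it by $v$ turns a closed $I$-gallery into a closed $(I\cap J)$-gallery with the same voltage. So $\Gamma_I=\Gamma_{I\cap J}$.

If $k=1$ and $l=3$, then $\Gamma_{I\cap J}=C$ and $\Gamma_I=\Gamma_J=A$. This is clear at $x^0$, and any other such $x$ is joined to $x^0$ by an $(I\cap J)$-gallery with voltage in $C$. In this case \eqref{eq:orbits} says that $A\xi=C\xi$ for all $\xi$.
\end{proof}

\begin{thm}\label{thm:undec}
Let $n\geq7$ and $m\geq5$. No algorithm decides whether a finite $(n,m)$-voltage operator preserves polytopality. No algorithm decides whether it takes every finite polytope to a polytope. Both statements hold even for operators that preserve connectivity.
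\end{thm}

\begin{proof}
The group $\cC^n$ contains $\langle r_0,r_1,r_2\rangle\times\langle r_4,r_5,r_6\rangle\cong\cC^3\times\cC^3$, and $\cC^3$ has free subgroups of finite index and arbitrarily large rank. Write a finitely presented group as $H=E/R$, where $E$ is such a subgroup. Following Mihailova \cite{Mih}, let
\[
C=\{(f,f')\in E\times E: fR=f'R\}.
\]
This group is finitely generated. For $w\in E$, apply Theorem~\ref{thm:gadget} to $C$ and $t=(w,1)$.

If $w\in R$, then $t\in C$ and the operator preserves polytopality. Otherwise it fails on the universal polytope, on which $G$ acts freely. Choosing $H$ with unsolvable word problem proves the first statement.

We claim that the operator takes every finite polytope to a polytope if and only if $w$ is trivial in every finite quotient of $H$. Suppose that $w$ has this property. The kernel of the action on a finite polytope contains $M\times M$ for some normal subgroup $M$ of finite index in $E$. Since $w\in RM$, the element $t$ acts like an element of $C$.

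Conversely, let $w\notin M$, where $M\geq R$ is normal of finite index in $E$. Let $M_0$ be the normal core of $M$ in $\cC^3$, and choose $p\geq2$ with $(r_0r_1)^p\in M_0$. Let $M_1$ be the intersection of $M_0$ with the kernel of the map from $\cC^3$ onto the Coxeter group $[p,2]$. The map from $\Gamma=\cC^3/M_1$ onto $[p,2]$ is injective on the subgroup generated by the first two generators. By the quotient criterion \cite[Theorem~2E17]{MS}, $\Gamma$ is a finite string C-group. So is $\Gamma\times\bZ_2\times\Gamma\times\bZ_2^{n-7}$, and in this group the image of $t$ lies outside the image of $C$. The operator fails on the corresponding finite regular polytope. This proves the claim.

By a theorem of Slobodskoi (see \cite[Theorem~2.1]{BW}), there is a finitely presented $H$ for which no algorithm decides whether a word is trivial in every finite quotient. This gives the second statement.
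\end{proof}

Finally we turn to rank $6$. For $L\geq1$ put
\[
a=(r_3r_4r_5)^{2L},\qquad b=(r_0r_1)^2,\qquad c=(r_4r_5)^2,\qquad d=(r_0r_1r_2)^{2L}.
\]
The commutator subgroup of $\cC^3$ is free, so $\langle a,c\rangle$ and $\langle b,d\rangle$ are free of rank $2$. The group $\cC^6$ is the amalgam of $G_{\{0,1,3,4,5\}}$ and $G_{\{0,1,2,4,5\}}$ over $G_{\{0,1,4,5\}}$. The subgroups $\langle b\rangle\times\langle a,c\rangle$ and $\langle b,d\rangle\times\langle c\rangle$ of the two factors both meet the amalgamated subgroup in $\langle b,c\rangle$. Hence they generate
\[
\Delta=\langle a,b,c,d\mid[a,b]=[b,c]=[c,d]=1\rangle .
\]

\begin{coro}\label{cor:six}
Let $n\geq6$.

\textup{(a)} For each $m\geq5$, some finite $(n,m)$-voltage operator takes every finite polytope to a polytope but fails on the universal polytope.

\textup{(b)} It is undecidable whether a pattern has a solution in an $n$-polytope. Thus the bound $n\leq5$ in the last statement of Theorem~\ref{thm:main} is sharp.
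\end{coro}

\begin{proof}
(a) The group $\Delta$ is not subgroup separable \cite{NW}. So there are a finitely generated $C\leq\Delta$ and $t\in\Delta\setminus C$ such that the image of $t$ lies in the image of $C$ in every finite quotient. Apply Theorem~\ref{thm:gadget}.

(b) Let $Z$ be a single chamber $x$. For large $L$, Lemma~\ref{lem:splice} attaches closed galleries at $x$ with words $a$ and $d$. The free extension of the result is a polytope. By part (c) of that lemma it maps equivariantly to $G/\langle a,d\rangle$, so the stabilizer of $x$ is exactly $\langle a,d\rangle$.

Consequently, for a finitely generated $V\leq\Delta$, the pattern $x=ax$, $x=dx$, $x\notin b^{-k}Vx$ has a solution in a polytope if and only if $b^k\notin V\langle a,d\rangle$. Kazachkov \cite[Theorem~1.4]{Kaz} constructs a finitely generated $V\leq\Delta$ for which no algorithm decides this, given $k$.
\end{proof}

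\section{Final remarks and open problems}

Theorems~\ref{thm:main} and~\ref{thm:undec} determine whether preservation of polytopality is decidable for hypertopes of every rank, and for polytopes of every rank but one. Corollary~\ref{cor:six}(b) does not settle the remaining case. Failure patterns are special, because the coset in the negative condition is contained in both cosets of the positive conditions.

\begin{problem}
Is it decidable whether a finite voltage operator on polytopes of rank $6$ preserves polytopality?
\end{problem}

The polytopes and hypertopes constructed in Theorem~\ref{thm:local} are in general infinite. By Corollary~\ref{cor:six}(a), infinite counterexamples cannot be avoided from rank $6$ on. By Theorem~\ref{thm:parabolic}, they can be avoided for parabolic operators.

\begin{problem}
Suppose that a finite operator fails on a hypertope, or on a polytope of rank at most $5$. Must it fail on a finite one?
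\end{problem}

In Theorem~\ref{thm:gadget} the subgroup $C$ is carried by a section between a vertex and a facet. Such a section can carry a non-abelian free group only if its rank is at least $3$, which is why we need $m\geq5$.

\begin{problem}
For $m\leq4$ and arbitrary $n$, is it decidable whether a finite $(n,m)$-voltage operator preserves polytopality?
\end{problem}

\end{document}
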